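\documentclass[10pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Adj}{Adj}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Pseudo}{\Psi Isom}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Groups acting on tensor relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{tensor product, bilinear map, adjoint ring, autotopism, pseudo-isometry}

\begin{abstract}
A theorem of Brooksbank and Wilson states that the autotopism group of a
biadditive map embeds in the normaliser of its adjoint ring, with equality
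precisely for tensor products. We derive the embedding, and the equality for
tensor products, from a single identity valid for arbitrary abelian groups.
The remaining implication, that equality forces a tensor product, is false:
we give finite nondegenerate counterexamples for every prime. We prove that
implication when the adjoint ring is semisimple and at most two of its simple
factors are matrix rings over $\F_2$, and show that two cannot be replaced by
three.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The symmetries of a distributive product are usually hard to find, whereas the
scalars that pass from one of its arguments to the other are solutions of
linear equations. It is therefore useful to control the former by the latter.
Wilson used these scalars, the adjoints, to decompose $p$-groups \cite{Wil09},
and Lewis and Wilson applied them to isomorphism problems in the central simple
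case \cite{LW}. The general principle is the main theorem of Brooksbank and
Wilson \cite[Theorem 1.3]{BW}. Our aim is to give a short proof of that theorem
and to correct one of its clauses. Statements and numbering in \cite{BW} are
those of the arXiv version.

Let $U$, $V$ and $W$ be abelian groups and let $\circ\colon U\times V\to W$ be
a biadditive map, or {\em bimap}. As in \cite{BW}, all bimaps are {\em full},
meaning that their values generate $W$, and maps are written on the right of
$U$ and on the left of $V$. The {\em autotopism group} $\Aut(\circ)$ consists
of the triples $(f,g;h)\in\Aut(U)\times\Aut(V)\times\Aut(W)$ with
\begin{align*}
 (\forall & u\in U,\forall v\in V) & uf\circ gv & =(u\circ v)^h.
\end{align*}
Put $G=\Aut(U)\times\Aut(V)$ and $E=\End(U)\times\End(V)^{\rm op}$. For
$s=(x,y)\in E$ and $\gamma=(f,g)\in G$, write $us=ux$, $sv=yv$ and
$s^\gamma=(f^{-1}xf,\,gyg^{-1})$. The {\em adjoint ring} of $\circ$ and its
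{\em normaliser} are
\begin{align*}
 A=\Adj(\circ) & =\{s\in E: \forall u\in U,\forall v\in V,\ us\circ v=u\circ sv\},\\
 N(A) & =\{\gamma\in G: A^\gamma=A\}.
\end{align*}
The bimap is a {\em tensor product} if, for some subset $S\subseteq E$, the rule
$u\otimes v\mapsto u\circ v$ defines an isomorphism $U\otimes_S V\to W$.

\begin{thm}\label{thm:main1}
Let $\circ\colon U\times V\to W$ be a bimap with adjoint ring $A$, and let $L$
be the kernel of the induced epimorphism $U\otimes_A V\to W$.
\begin{enumerate}[(i)]
\item The map $(f,g;h)\mapsto(f,g)$ embeds $\Aut(\circ)$ in $N(A)$. The group
$N(A)$ acts on $U\otimes_A V$, and the image of $\Aut(\circ)$ is the stabiliser
of $L$.
\item The bimap $\circ$ is a tensor product if, and only if,
$U\otimes_A V\to W$ is an isomorphism.
\end{enumerate}
In particular, $\Aut(\circ)=N(A)$ precisely when $L$ is $N(A)$-invariant, and
this is so for every tensor product.
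\end{thm}

Theorem~\ref{thm:main1} contains, with no added hypotheses, every assertion of
\cite[Theorem 1.3]{BW} but one. There equality is said to hold ``precisely
when'' $\circ$ is a tensor product, which includes the implication
\begin{equation}\label{eq:converse}
 \Aut(\circ)=N(\Adj(\circ))\quad\Longrightarrow\quad
 \circ\textnormal{ is a tensor product}.
\end{equation}
The argument in \cite{BW} does not address \eqref{eq:converse}. We do not prove
it in general either, because it is false.

\begin{thm}\label{thm:main2}
Implication \eqref{eq:converse} behaves as follows.
\begin{enumerate}[(i)]
\item For every prime $p$ it fails for a nondegenerate bimap with
$U=V=\Z/p^2\oplus\Z/p$. For every field $k$ it fails for a nondegenerate
$k$-bilinear map $k^3\times k^3\to k^4$.
\item It holds if $\Adj(\circ)$ is semisimple Artinian and at most two of its
simple factors are matrix rings over $\F_2$. It fails for a bimap with adjoint
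ring $\F_2\times\F_2\times\F_2$.
\end{enumerate}
\end{thm}

The proof in \cite{BW} has three stages. It establishes a Galois connection
between bimaps and sets of operators, with two closure identities
\cite[Theorem 2.11]{BW}; see also \cite[Section 2.1]{Wil13}. It next computes
that autotopisms normalise adjoints. Finally, for a tensor product, it builds
the third component of an autotopism on pure tensors and checks that this is
well defined \cite[Theorem 3.2]{BW}. We work instead inside $U\otimes_{\Z}V$,
where all of $G$ already acts. A single identity then places $N(A)$ between the
stabilisers of two subgroups, and for a tensor product these subgroups
coincide. The closure identities and the construction on pure tensors are no
longer needed.

The language we use is not new. Bimaps are encoded by kernels in
\cite[Section 2.1]{BW}, and pseudo-isometries are computed as stabilisers of
kernels in \cite[Section 5.1]{BW}. Our equivalence \eqref{eq:adj} is the Galois
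connection in that language, where it merely restates a definition. That
isomorphisms of tensors conjugate the associated operators is shown for much
more general operators, over fields, by Brooksbank, Maglione and Wilson
\cite[Section 2.2]{BMW}. Our contribution is the reduction of the proof to one
identity, together with Theorem~\ref{thm:main2}, of which we know no earlier
record. The structure theorems and algorithms for normalisers in \cite{BW} are
not considered here.
\medskip

Section~\ref{sec:fund} translates the definitions into statements about
subgroups of $U\otimes V$. Theorem~\ref{thm:main1} is proved in
Section~\ref{subsec:proof} and depends on nothing later; the rest of
Section~\ref{sec:auto} proves Theorem~\ref{thm:main2}. Section~\ref{sec:pseudo}
treats symmetric and alternating bimaps, and Section~\ref{sec:apps} records the
consequences for $p$-groups.

\section{Bimaps, kernels and relations}
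\label{sec:fund}

Unadorned tensor products are over $\Z$. Let $\pi\colon U\otimes V\to W$ be the
epimorphism $u\otimes v\mapsto u\circ v$, and put $K=\ker\pi$. For
$S\subseteq E$, the group $U\otimes_S V$ is by definition $(U\otimes V)/R(S)$,
where
\begin{align*}
 R(S) & =\langle us\otimes v-u\otimes sv : s\in S,\ u\in U,\ v\in V\rangle.
\end{align*}
Thus $\circ$ is a tensor product if, and only if, $K=R(S)$ for some $S$. The
definition of $A$ reads
\begin{equation}\label{eq:adj}
 S\subseteq A\quad\Longleftrightarrow\quad R(S)\leq K,
\end{equation}
so that $R(A)\leq K$ and $L=K/R(A)$.

The group $G$ acts on $U\otimes V$ by $(u\otimes v)^\gamma=uf\otimes gv$, for
$\gamma=(f,g)$. A triple $(f,g;h)$ is an autotopism exactly when
$\gamma\pi=\pi h$, that is, when $\gamma$ induces the automorphism $h$ on
$W\cong(U\otimes V)/K$. Such an $h$ exists if, and only if, $K^\gamma=K$, and it
is then unique. We may therefore identify $\Aut(\circ)$ with $\Stab_G(K)$.

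Our one computation is the following. Since $(us)f=(uf)s^\gamma$ and
$g(sv)=s^\gamma(gv)$,
\begin{align*}
 (us\otimes v-u\otimes sv)^\gamma & =(uf)s^\gamma\otimes gv-uf\otimes s^\gamma(gv).
\end{align*}
As $f$ and $g$ are bijections, this says that
\begin{align}\label{eq:key}
 (\forall & S\subseteq E,\forall\gamma\in G) & R(S)^\gamma & =R(S^\gamma).
\end{align}

\section{Autotopisms and stabilisers}
\label{sec:auto}

\subsection{Proof of Theorem~\ref{thm:main1}}
\label{subsec:proof}
If $K^\gamma=K$, then $R(A^\gamma)=R(A)^\gamma\leq K$ by \eqref{eq:key}, so
$A^\gamma\subseteq A$ by \eqref{eq:adj}. The same holds for $\gamma^{-1}$, so
$A^\gamma=A$. If $A^\gamma=A$, then $R(A)^\gamma=R(A)$ by \eqref{eq:key}. Hence
\begin{equation}\label{eq:chain}
 \Aut(\circ)=\Stab_G(K)\ \leq\ N(A)\ \leq\ \Stab_G(R(A)).
\end{equation}
So $N(A)$ acts on $U\otimes_A V$, and $\Aut(\circ)$ is the stabiliser in $N(A)$
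of $L=K/R(A)$. This is (i).

If $K=R(S)$ for some $S$, then $S\subseteq A$ by \eqref{eq:adj}, whence
$K=R(S)\leq R(A)\leq K$ and $L=0$. Conversely, if $L=0$, take $S=A$. This is
(ii). In this case the two ends of \eqref{eq:chain} agree, so
$\Aut(\circ)=N(A)$. \hfill$\Box$

\subsection{An example}
\label{subsec:example}
To refute \eqref{eq:converse} we need a bimap for which $L$ is nonzero and
$N(A)$-invariant. Let $C$ be a commutative local ring whose maximal ideal
satisfies $\m\neq0=\m^2$, and put $k=C/\m$ and $U=V=C\oplus k$. Then
$U\otimes_C V=C\oplus k\oplus k\oplus k$, with
$(a,b)\otimes(c,d)=(ac,ad,bc,bd)$. Deleting the last coordinate gives a full
bimap
\begin{equation}\label{eq:example}
 (a,b)\circ(c,d)=(ac,ad,bc)\in C\oplus k\oplus k.
\end{equation}

\begin{prop}\label{prop:example}
The bimap \eqref{eq:example} is nondegenerate and satisfies
$\Aut(\circ)=N(\Adj(\circ))$, but it is not a tensor product.
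\end{prop}

\begin{proof}
Put $z=(1,0)$. Then $(a,b)\circ z=(a,0,b)$ and $z\circ(c,d)=(c,d,0)$, so
multiplication by $z$ on either side is injective. In particular $\circ$ is
nondegenerate.

Let $s\in A$. By these formulas, $zs\circ z=z\circ sz$ forces $zs=sz=\alpha z$
for some $\alpha\in C$. Then $us\circ z=u\circ sz=\alpha u\circ z$, so
$us=\alpha u$ for all $u\in U$. Likewise $sv=\alpha v$ for all $v\in V$. As
$\circ$ is $C$-bilinear, we conclude that $A=C$, acting by scalars. Hence
$L=0\oplus0\oplus0\oplus k\neq0$, and $\circ$ is not a tensor product, by
Theorem~\ref{thm:main1}(ii).

Each $(f,g)\in N(A)$ induces a ring automorphism of $C$, which must preserve
$\m$. So $f$ and $g$ preserve $\Omega=\m\oplus k$, the subgroup of $C\oplus k$
annihilated by $\m$. Since $L=\{u\otimes v: u,v\in\Omega\}$, it is
$N(A)$-invariant, and $\Aut(\circ)=N(A)$ by Theorem~\ref{thm:main1}(i).
\end{proof}

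The choices $C=\Z/p^2$ and $C=k[t]/(t^2)$ prove Theorem~\ref{thm:main2}(i).

\subsection{Semisimple adjoint rings}
\label{subsec:semisimple}
We now prove Theorem~\ref{thm:main2}(ii). Suppose that
$A=A_1\oplus\cdots\oplus A_r$ with each $A_i$ simple Artinian. Let $c_i$ be the
identity of $A_i$ and let $e_i\in A_i$ be a primitive idempotent. By the
Wedderburn--Artin theorem, $A_i$ is a matrix ring over the division ring
$\Delta_i=e_iAe_i$. Put $X_i=Ue_i$ and $Y_i=e_iV$. Matrix units give the usual
identifications $Uc_i=X_i\otimes_{\Delta_i}e_iA$,
$c_iV=Ae_i\otimes_{\Delta_i}Y_i$ and
\begin{align*}
 U\otimes_A V & =T_1\oplus\cdots\oplus T_r, &
 T_i & =Uc_i\otimes_{A_i}c_iV=X_i\otimes_{\Delta_i}Y_i.
\end{align*}
Through them, $H_i=\GL_{\Delta_i}(X_i)\times\GL_{\Delta_i}(Y_i)$ acts
$A$-linearly on $Uc_i$ and $c_iV$. Letting it act trivially on the other
components of $U$ and $V$, we have $H_i\leq N(A)$, and $H_i$ fixes $T_j$
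pointwise for $j\neq i$.

\begin{proof}[Proof of Theorem~\ref{thm:main2}(ii)]
First, a nonzero $H_i$-invariant subgroup $M$ of $T_i$ is all of $T_i$. Indeed,
write a nonzero element of $M$ as $\sum_{j=1}^n u_j\otimes v_j$, with the
$u_j\in X_i$ linearly independent and the $v_j\in Y_i$ nonzero. If $n>1$, apply
an automorphism of $X_i$ sending $u_1$ to $u_1+u_2$ and fixing $u_2,\ldots,u_n$,
and subtract, to obtain $u_2\otimes v_1\in M$. In either case $M$ contains a
nonzero pure tensor of $X_i\otimes_{\Delta_i}Y_i$, and $H_i$ is transitive on
these.

Now assume that $\Aut(\circ)=N(A)$, so that $L$ is invariant under every $H_i$.
If $L\cap T_i\neq0$, then $T_i\leq L$, that is, $Uc_i\circ V=0$. The pair $s$
acting as $c_i$ on $U$ and as $0$ on $V$ is then an adjoint, so
$uc_i\otimes v=u\otimes sv=0$ in $U\otimes_A V$ for all $u$ and $v$. This makes
$T_i=0$, a contradiction. Hence $L\cap T_i=0$ for every $i$.

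Suppose that $0\neq t=t_1+\cdots+t_r\in L$, with $t_i\in T_i$. For
$\gamma\in H_i$ we have $t_i^\gamma-t_i=t^\gamma-t\in L\cap T_i=0$. If
$t_i\neq0$, it follows that $T_i=\langle t_i\rangle$ and that $H_i$ acts
trivially on it. By transitivity $X_i\otimes_{\Delta_i}Y_i$ then has just one
nonzero pure tensor, so $\Delta_i=\F_2$, $X_i=\{0,x_i\}$ and $Y_i=\{0,y_i\}$.
By hypothesis this happens for at most two indices, and $t$ lies in no single
$T_i$. After renumbering, $t=x_1\otimes y_1+x_2\otimes y_2$, and therefore
$x_1\circ y_1=x_2\circ y_2$.

Define $\lambda\colon U\to\F_2$ and $\mu\colon V\to\F_2$ by
$ue_1=\lambda(u)x_1$ and $e_2v=\mu(v)y_2$, and define $s\in E$ by
$us=\lambda(u)x_2$ and $sv=\mu(v)y_1$. As $e_1$ and $e_2$ are adjoints,
\begin{align*}
 us\circ v & =\lambda(u)\mu(v)\,x_2\circ y_2=\lambda(u)\mu(v)\,x_1\circ y_1=u\circ sv.
\end{align*}
Thus $s\in A$. But $s$ sends $x_1$ to $x_2$, which lies outside the
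$A$-submodule $Uc_1$. This contradiction shows that $L=0$, proving
\eqref{eq:converse} under the stated hypothesis.

For the last assertion, let $U=V=\F_2^3$, with coordinatewise product and
standard basis $b_1,b_2,b_3$, and put
\begin{align*}
 u\circ v & =uv+\langle(1,1,1)\rangle\in\F_2^3/\langle(1,1,1)\rangle.
\end{align*}
The elements $w_i=b_i\circ b_i$ are distinct and nonzero. For $s\in A$, the
element $b_is\circ b_j=b_i\circ sb_j$ lies in
$\langle w_j\rangle\cap\langle w_i\rangle$, which is zero for $i\neq j$. So both
components of $s$ are diagonal, and taking $i=j$ shows that they are equal.
Conversely every such pair is an adjoint. Hence $A=\F_2\times\F_2\times\F_2$,
$U\otimes_A V=\F_2^3$, and $L=\langle\sum_i b_i\otimes b_i\rangle\neq0$. Each
$(f,g)\in N(A)$ permutes the three primitive idempotents of $A$, whose images
are the groups $\{0,b_i\}$. Therefore $f$ and $g$ induce the same permutation
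of $b_1,b_2,b_3$, and $L$ is $N(A)$-invariant.
\end{proof}

\section{Pseudo-isometries}
\label{sec:pseudo}

Let $\circ\colon V\times V\to W$ be symmetric or alternating. Identify $\Aut(V)$
with the subgroup $D=\{(f,g)\in G: f=g\}$. The {\em pseudo-isometry group} is
$\Pseudo(\circ)=\Aut(\circ)\cap D$, and we put $N^*(A)=N(A)\cap D$. Let
\begin{align*}
 Q & =\langle u\otimes v-v\otimes u: u,v\in V\rangle & \textnormal{or}\qquad
 Q & =\langle v\otimes v: v\in V\rangle
\end{align*}
in the symmetric and alternating cases, respectively. Then $Q\leq K$, and $Q$ is
$D$-invariant. The symmetric, respectively exterior, tensor product over
$S\subseteq E$ is $V\wedge^{\pm}_S V=(V\otimes V)/(R(S)+Q)$.

\subsection{Pseudo-isometries as stabilisers}
The companion result \cite[Theorem 1.5]{BW} follows from the same argument, again
without the implication from equality to tensor products. Its nondegeneracy
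hypothesis is not needed.

\begin{thm}\label{thm:pseudo}
The group $N^*(A)$ acts on $V\wedge^{\pm}_A V$, and $\Pseudo(\circ)$ is the
stabiliser in $N^*(A)$ of the kernel of $V\wedge^{\pm}_A V\to W$. This map is an
isomorphism if, and only if, $\circ$ is a symmetric, respectively exterior,
tensor product, and in that case $\Pseudo(\circ)=N^*(A)$.
\end{thm}

\begin{proof}
Intersecting \eqref{eq:chain} with $D$ and using the invariance of $Q$ gives
\begin{equation*}
 \Pseudo(\circ)=\Stab_D(K)\ \leq\ N^*(A)\ \leq\ \Stab_D(R(A)+Q),
\end{equation*}
which is the first assertion. If $K=R(S)+Q$ for some $S$, then $S\subseteq A$ by
\eqref{eq:adj}, so $K\leq R(A)+Q\leq K$. The rest follows.
\end{proof}

\subsection{An example}
\label{subsec:example-star}
The omitted implication fails for both signs. With $C$, $\m$ and $k$ as in
Section~\ref{subsec:example}, let $V=C^3\oplus k^2$ have standard generators
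$z_1,\ldots,z_5$. Then $V\wedge^{\pm}_C V$ is the direct sum of the modules
$C(z_i\wedge z_j)$, for $i\leq j$ in the symmetric case and $i<j$ in the
alternating case. Such a summand is isomorphic to $C$ if $i,j\leq3$, and to $k$
otherwise. Let $M\neq0$ be the sum of the summands with $i,j\geq4$, and put
$u\circ v=u\wedge v+M$.

For $j\leq3$ and $l\neq j$, the coefficient of $z_l$ in $u$ is the coefficient
of $z_l\circ z_j$ in $u\circ z_j$. So $u$ is determined by its products with
$z_1,z_2,z_3$, and $\circ$ is nondegenerate.

Let $s\in A$. Given $i\leq3$ and $l\neq i$, choose $j\leq3$ distinct from both.
The coefficient of $z_l\circ z_j$ in $z_is\circ z_j=z_i\circ sz_j$ is zero, as
the right side shows. Hence $z_is=\alpha_iz_i$, and likewise $sz_i=\beta_iz_i$,
for $i\leq3$ and some $\alpha_i,\beta_i\in C$. The same equation now gives
$\alpha_i=\beta_j$ for $i\neq j$, so all six scalars have a common value
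$\alpha$. Then $us\circ z_j=\alpha u\circ z_j$ for $j\leq3$, so $us=\alpha u$,
and likewise $sv=\alpha v$. Thus $A=C$, and $M$ is the kernel of
$V\wedge^{\pm}_A V\to W$.

Finally, $M$ is generated by the elements $u\wedge v$ with $\m u=\m v=0$, so it
is $N^*(A)$-invariant. By Theorem~\ref{thm:pseudo}, $\Pseudo(\circ)=N^*(A)$,
although $\circ$ is not a symmetric or exterior tensor product.

\section{Applications}
\label{sec:apps}

In \cite[Section 5]{BW}, automorphisms of $p$-groups and stabilisers of matrix
spaces are sought inside the group that preserves a tensor product. These
reductions rest on the inclusions and stabiliser descriptions of
Theorems~\ref{thm:main1} and~\ref{thm:pseudo}, so the failure of
\eqref{eq:converse} does not affect them.

What is lost is the recognition of tensor products by their symmetries, even
among groups of class $2$ and odd prime exponent $p$. Take the alternating bimap
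of Section~\ref{subsec:example-star} with $C=\F_p[t]/(t^2)$ and, following Baer
\cite{Baer}, make $P=V\times W$ a group by
\begin{align*}
 (u,w)(v,w') & =(u+v,\ w+w'+\tfrac12\,u\circ v).
\end{align*}
Its centre is $0\times W$, and its commutator bimap is $\circ$. Each
pseudo-isometry $(f,f;h)$ lifts to the automorphism $(u,w)\mapsto(uf,w^h)$.
Hence $\Aut(P)$ induces all of $N^*(\Adj(\circ))$ on $P/Z(P)$, yet commutation
in $P$ is not an exterior tensor product.

\begin{thebibliography}{BMW20}

\bibitem[Bae38]{Baer}
R.~Baer, \emph{Groups with abelian central quotient group},
Trans. Amer. Math. Soc. \textbf{44} (1938), 357--386.

\bibitem[BMW20]{BMW}
P.~A. Brooksbank, J.~Maglione, and J.~B. Wilson,
\emph{Tensor isomorphism by conjugacy of Lie algebras}, arXiv:2005.04046.

\bibitem[BW14]{BW}
P.~A. Brooksbank and J.~B. Wilson, \emph{Groups acting on tensor products},
J. Pure Appl. Algebra \textbf{218} (2014), no.~3, 405--416; arXiv:1210.0827.

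\bibitem[LW10]{LW}
M.~L. Lewis and J.~B. Wilson,
\emph{Isomorphism in expanding families of indistinguishable groups},
arXiv:1010.5466.

\bibitem[Wil09]{Wil09}
J.~B. Wilson, \emph{Decomposing $p$-groups via Jordan algebras},
J. Algebra \textbf{322} (2009); arXiv:0711.0201.

\bibitem[Wil13]{Wil13}
J.~B. Wilson, \emph{Division, adjoints, and dualities of bilinear maps},
Comm. Algebra \textbf{41} (2013); arXiv:1007.4329.

\end{thebibliography}

\end{document}
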